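\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\title[Goldman--Turaev formality from the harmonic Magnus connection]{Goldman--Turaev formality\\ from the harmonic Magnus connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\ha}{\hat{\mathsf{a}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
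\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\begin{abstract}
Let $\Sigma$ be a compact Riemann surface of genus $g$ with finitely many points removed. For $g=0$, Alekseev and Naef \cite{AN} showed that the holonomy of the Knizhnik--Zamolodchikov connection identifies the Goldman--Turaev Lie bialgebra of $\Sigma$ with its associated graded. They left open whether Kawazumi's harmonic Magnus expansion does the same for $g>0$. Formality maps in positive genus have been obtained from the Kashiwara--Vergne problem \cite{AKKN}, from Hodge theory on curves with a quasi-algebraic framing \cite{Hain}, and from higher genus associators \cite{T1,T2}.

We answer the question affirmatively, for every complex structure and any number of punctures. The result holds for a one-parameter family of flat connections containing both the Knizhnik--Zamolodchikov and the harmonic Magnus connection. We compute the image of the Turaev cobracket for every framing. Among real framings, the holonomy is a formality map precisely for those defined by flat conical metrics. An explicit twist handles every other framing for which formality is possible.

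We also treat closed surfaces and based loops. For based loops we find the correction terms in closed form, and for the harmonic Magnus expansion they involve only Bernoulli numbers.
\end{abstract}

\maketitle

\section{Harmonic holonomy maps}

We begin by constructing a family of flat connections on an arbitrary punctured Riemann surface, and the expansions of the fundamental group which they define.

\subsection{Notation and function spaces}
Let $X$ be a compact connected Riemann surface of genus $g\ge 0$. Let $z_0,\dots,z_n\in X$ be distinct points, $n\geq 0$, and put $\Sigma=X\setminus\{z_0,\dots,z_n\}$. Choose a symplectic basis $x_i,y_i$ of $H=H_1(X,\C)$. Let $T$ be the completed free associative algebra with generators $x_i,y_i$ of weight $1$ and $a_1,\dots,a_n$ of weight $2$. We write $e_k$ for a general generator and $\mathbb L\subset T$ for the completed free Lie algebra, and we put
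$$
a_0=-\sum_{i=1}^g[x_i,y_i]-\sum_{j=1}^n a_j .
$$
Tensor products are completed, and all analytic statements are meant weight by weight. Let $h_k$ be the harmonic $1$-forms on $X$ dual to the basis of $H$, with $h_k=0$ if $e_k$ is one of the $a_j$. Put $\alpha=\sum_k h_ke_k$.

Fix $\lambda\in\C$, and set $\tau=1-2\lambda$ and
$$
D=\frac{1}{2\pi i}\big((1-\lambda)\partial-\lambda\bar\partial\big).
$$
This operator is defined on any complex manifold and commutes with holomorphic pull-backs. It is an odd derivation with $D^2=0$ and $dD=-Dd=\frac{i}{2\pi}\partial\bar\partial$. For functions on a Riemann surface,
\begin{equation}\label{D}
Df=\frac{1}{4\pi}*df+\frac{\tau}{4\pi i}\,df,\qquad Df\wedge Df'=\frac{\lambda(1-\lambda)}{4\pi^2}\,df\wedge df'.
\end{equation}
In particular $D\log|z|^2=\frac1{2\pi}d\arg z+\frac{\tau}{2\pi i}d\log|z|$ and $dD\log|z|^2=\delta_0$.

Choose a smooth area form $\sigma$ on $X$ of total mass $1$. Let $G(z,w)$ be the symmetric Green function, so that $dD\,G(\cdot,w)=\delta_w-\sigma$ and $\int G(\cdot,w)\sigma=0$. The difference $G-\log|z-w|^2$ is smooth near the diagonal. Put $G_j=G(\cdot,z_j)$ and
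$$
L^{2-}=\bigcap_{1<p<2}L^p,\qquad \cS=\bigcap_{1<p<2}W^{2,p}(X),\qquad \cF=\cS\oplus\bigoplus_{j=0}^n\C\, G_j .
$$
A function in $\cS$ is H\"older continuous with every exponent less than $1$, and its differential lies in $L^q$ for all $q<\infty$. By the $L^p$ theory of the Laplacian, $dD$ maps $\cS/\C$ isomorphically onto the $2$-forms in $L^{2-}$ with integral zero.

We call a $1$-form \emph{tame} if it is the sum of a linear combination of the $DG_j$ and a form lying in $L^q$ for all $q<\infty$. Since $DG_j\wedge DG_j=0$, the product of two tame forms lies in $L^{2-}$. The product of a tame form and a function in $\cS$ is tame.

\begin{Lem}\label{stokes}
Let $\beta$ be tame with $D\beta=0$ as a current on $X$. Let $w_1,w_2\in X$ and $f_i\in\cS+\C\, G(\cdot,w_i)$. Then $\int_X\beta\wedge D(f_1f_2)=0$. In particular, $\int_X\beta\wedge Df=0$ for $f\in\cF$.
\end{Lem}

\begin{proof}
Since $\beta\in L^{3/2}$, we have $\int\beta\wedge Df=0$ for $f\in W^{1,3}$ by density. This applies to $f_1f_2$ once $G$ is replaced by $\max(G,-N)$. The forms $\beta\wedge DG(\cdot,w_i)$ lie in $L^{2-}$, so we may let $N\to\infty$ by dominated convergence.
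\end{proof}

\subsection{The connection}

\begin{Prop}
There is a unique $1$-form $A=\alpha+D\phi$, with $\phi\in\cF\otimes\mathbb L$, such that
\begin{equation}\label{MC}
dA-A\wedge A=\sum_{j=0}^n a_j\,\delta_{z_j}.
\end{equation}
It is smooth on $\Sigma$, and $\phi-\sum_j a_jG_j\in\cS\otimes\mathbb L$.
\end{Prop}

\begin{proof}
We solve $dD\phi=A\wedge A+\sum_ja_j\delta_{z_j}$ by induction on the weight. The term $A\wedge A$ is Lie valued, lies in $L^{2-}$, and involves only lower weights of $\phi$. Lemma \ref{stokes} gives $\int A\wedge A=\int\alpha\wedge\alpha=\sum_i[x_i,y_i]$, so the right-hand side has total mass zero. Hence a solution exists and is unique up to a constant. Smoothness on $\Sigma$ follows from elliptic regularity.
\end{proof}

Note that $DA=0$, and that the part of $A$ linear in the generators is
\begin{equation}\label{linear}
\alpha+\sum_{j=1}^n a_j\,D(G_j-G_0).
\end{equation}

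\begin{Rem}
For $g=0$, $z_0=\infty$ and $\lambda=0$ we get $A=\frac1{2\pi i}\sum_{j\geq1} a_j\,d\log(z-z_j)$, the Knizhnik--Zamolodchikov form of \cite{AN}. For $n=0$ and $\lambda=\frac12$ the form $A-\alpha$ is coexact, and $A$ is the harmonic Magnus connection of Kawazumi \cite{K1}. For $n=0$ and $\lambda=0$ it is, up to a linear change of generators, the connection of \cite{DHS}. The idea of interpolating with a parameter $\lambda$ is taken from the genus zero work of Rossi and Willwacher \cite{RW}.
\end{Rem}

\subsection{Holonomy}
Paths are composed from right to left. Given a path $\gamma$ in $\Sigma$, write $A(s)$ for the pull-back of $A$, and $W(s,t)$ for the holonomy of the flat connection $d-A$ from $\gamma(t)$ to $\gamma(s)$. Thus $W(t,t)=1$ and
\begin{equation}\label{dW}
dW(s,t)=A(s)W(s,t)-W(s,t)A(t).
\end{equation}
Put $W_\gamma=W(1,0)$. If $\gamma$ is closed, put also $W_\gamma(s)=W(s+1,s)$.

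The group $\pi_1=\pi_1(\Sigma)$ is freely generated by loops representing the $x_i,y_i$ and by loops around $z_1,\dots,z_n$. Giving $\gamma-1$ weight $1$ for the former and weight $2$ for the latter defines the weight filtration of $\C\pi_1$, whose completed associated graded is $T$. The leading terms of $W_\gamma-1$ on these generators are $x_i$, $y_i$ and $a_j$. For the last, shrink the loop and use \eqref{MC}. Hence $W$ is a filtered isomorphism of the completed Hopf algebra $\C\pi_1$ onto $T$, with $\gr\, W=\mathrm{id}$.

For an algebra $B$, let $|B|$ be its quotient by the closed span of commutators. We obtain a map $|W|:|\C\pi_1|\to|T|$ which does not depend on the base point and is an isomorphism after completion.

\section{Goldman--Turaev formality in all genera}

Let $T^\times\Sigma$ be the space of non-zero tangent vectors. As in \cite{T1,K2}, a \emph{framing} is a class $\xi\in H^1(T^\times\Sigma,\C)$ equal to $1$ on the fibre. Ordinary framings are the integral classes. For an immersed loop put $\rot_\xi\gamma=\langle\xi,\dot\gamma\rangle$. The Goldman bracket \cite{Goldman} and the framed Turaev cobracket \cite{Turaev,AKKN} of loops in general position are
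\begin{align*}
[\gamma,\gamma']&=\sum_{\gamma(s)=\gamma'(t)}\sgn(\dot\gamma(s),\dot\gamma'(t))\,|\gamma_s\gamma'_t|,\\
\delta^\xi\gamma&=\sum_{s\ne t,\ \gamma(s)=\gamma(t)}\sgn(\dot\gamma(s),\dot\gamma(t))\,|\gamma_{t\leftarrow s}|\otimes|\gamma_{s\leftarrow t}|+\rot_\xi(\gamma)\,|1|\wedge|\gamma| .
\end{align*}
Here $\gamma_s$ is the loop based at $\gamma(s)$, $\gamma_{t\leftarrow s}$ is the arc from $s$ to $t$, $\sgn$ is the orientation of a pair of vectors, and $b\wedge c=b\otimes c-c\otimes b$. The Lie bialgebra axioms are polynomial in $\xi$ and hold for integral $\xi$, hence for all $\xi$. A \emph{formality map} for $\xi$ is a filtered isomorphism from the completion of this Lie bialgebra to its associated graded which induces the identity on the associated graded.

The \emph{orders} $m=(m_0,\dots,m_n)$ of $\xi$ are defined by requiring a small positive circle around $z_j$ to have rotation number $m_j+1$. By the Poincar\'e--Hopf formula, $\sum m_j=2g-2$.

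For every $m$ with this sum there is a function $\rho_m$ on $T^\times\Sigma$, unique up to a constant, with the following properties. In a coordinate chart of $\Sigma$, the difference $\rho_m(\bv)-\log|\bv|^2$ is a harmonic function of the foot point $z$. In a chart centred at $z_j$, it differs from $m_j\log|z|^2$ by a function harmonic at $z_j$. To construct it, take a smooth Hermitian metric $|\cdot|_X$ on $X$. The form $dD\log|\bv|^2_X$ has mass $2g-2$, so it suffices to add to $\log|\bv|_X^2$ a solution $f$ of $dDf=\sum m_j\delta_{z_j}-dD\log|\bv|_X^2$.

The closed form $D\rho_m$ defines a framing $\xi_m$ with orders $m$. It does not depend on $\lambda$, and we call it the \emph{conical framing}. For real $m$, the metric $e^{\rho_m}$ is flat with cone angles $2\pi(m_j+1)$, as in \cite{Troyanov}, and $2\pi\rot_{\xi_m}$ is the total geodesic curvature. For any $\xi$ with orders $m$, the class $\kappa=\xi-\xi_m$ lies in $H^1(X,\C)$. We call it the \emph{defect} of $\xi$.

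Define derivations $\iota_m,\iota_\kappa$ of $T$ by
$$
\iota_m(e)=0,\quad \iota_m(a_j)=m_j,\qquad \iota_\kappa(e)=\kappa(e),\quad\iota_\kappa(a_j)=0\qquad(e\in H,\ j\geq1).
$$
Let $\delta_\gr$ be the necklace cobracket recalled below, and put $\delta^m_\gr=\delta_\gr+|1|\wedge\iota_m$. Our main result is the following.

\begin{Thm}\label{main}
Let $X$, $z_0,\dots,z_n$ and $\lambda$ be arbitrary, and let $\xi$ be a framing with orders $m$ and defect $\kappa$. Then $|W|$ takes the Goldman bracket to the necklace bracket, and it takes $\delta^\xi$ to
$$
\delta_\gr^m+|1|\wedge\iota_\kappa .
$$
Consequently, $|W|$ is a formality map for $\xi$ if and only if $\xi$ is the conical framing $\xi_m$. Modulo $|1|$, where the cobracket needs no framing, $|W|$ is always a formality map.
\end{Thm}

For $g=0$, $\lambda=0$ and $m=(-2,0,\dots,0)$, the framing $\xi_m$ is the blackboard framing, and we recover \cite[Theorem 2.1]{AN}. The case $n=0$, $\lambda=\frac12$ answers the question raised in \cite[Remark 1.1]{AN}.

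\begin{Cor}
For every pointed Riemann surface $(X,z_0)$ of genus $g\geq1$, the harmonic Magnus expansion is a Goldman--Turaev formality map for exactly one framing. It is the framing of the flat metric on $X$ with a single cone point, of angle $2\pi(2g-1)$, at $z_0$.
\end{Cor}

\subsection{The necklace Lie bialgebra}
The algebra $E=T\otimes T^{\rm op}$ acts on $T$ by $(u\otimes v)(b)=ubv$. It has the anti-involution $(u\otimes v)^*=v\otimes u$. Put $\ad_b=b\otimes1-1\otimes b$. Let $\partial_k:T\to E$ be the double derivation which sends a word to the sum of the terms $u\otimes v$ over all its factorizations $ue_kv$. Define
$$
\{b,c\}=\sum_{k,l}\partial_kb\;\Pi_{kl}\,(\partial_lc)^*\in E,
$$
where $\Pi_{kl}$ is the intersection number $e_k\cdot e_l$ if $e_k,e_l\in H$, where $\Pi_{kk}=-\ad_{a_j}$ if $e_k=a_j$, and where $\Pi_{kl}=0$ otherwise. Up to the order of the tensor factors, this is a double bracket in the sense of \cite{vdB}. It satisfies $\{c,b\}=-\{b,c\}^*$.

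Write $\tr_1,\tr_2$ for the projection $T\to|T|$ applied to the first or second tensor factor. Let $\mu:T\to T\otimes|T|$ be the map which vanishes on $1$ and on the generators and satisfies
\begin{equation}\label{mu}
\mu(bc)=\mu(b)c+b\mu(c)+\tr_2\{b,c\},
\end{equation}
with $T$ acting on the first factor. With $\Alt(b\otimes c)=b\wedge c$, the necklace Lie bialgebra \cite{Schedler} is given by
$$
[|b|,|c|]=|\{b,c\}(1)|,\qquad \delta_\gr|b|=\Alt\tr_1\mu(b).
$$
Both operations have weight $-2$. A direct calculation gives
\begin{equation}\label{a0}
\mu(a_0)=-2g\,(1\otimes|1|),\qquad \{e_k,a_0\}=\ad_{e_k}.
\end{equation}

\subsection{The Green kernel}
Put $\bA=\ad_A$. On $E$-valued forms let
$$
\nabla=d-\bA\wedge,\qquad P=\nabla D .
$$
Since $D\bA=0$, the operators $\nabla$ and $D$ anticommute. For an $E$-valued $1$-form $\beta$ we have $(\bA\wedge\beta)^*=\beta^*\wedge\bA$.

The operator $\bA\wedge D$ raises the weight and maps $\cS\otimes E$ continuously to $L^{2-}\otimes E$. Its values have integral zero by Lemma \ref{stokes}. By induction on the weight, $P$ is therefore an isomorphism from $(\cS/\C)\otimes E$ onto the $2$-forms in $L^{2-}\otimes E$ with integral zero, and its inverse is continuous.

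\begin{Lem}\label{green}
There is a smooth $E$-valued function $\cG(z,w)$ on the complement of the diagonal in $\Sigma\times\Sigma$ with the following properties.
\begin{enumerate}
\item[(a)] $\cG(z,w)^*=\cG(w,z)$ and $P\cG(\cdot,w)=\delta_w-\delta_{z_0}$. Moreover, $\cG(\cdot,w)-G(\cdot,w)+G_0$ lies in $\cS\otimes E$.
\item[(b)] Let $\eta$ be a smooth $E$-valued $2$-form with compact support in $\Sigma$. Then $f=\int\cG(\cdot,w)\eta(w)$ lies in $\cF\otimes E$, and $Pf=\eta-(\int\eta)\delta_{z_0}$. If $\int\eta=0$, then $f\in\cS\otimes E$ and $f(z_0)=0$.
\item[(c)] The function $\cG(z,w)-G(z,w)+G_0(z)+G_0(w)$ is bounded.
\item[(d)] In a coordinate chart of $\Sigma$ we have $\cG=U\log|z-w|^2+R$, where $U$ is smooth, $U(z,z)=1$, and $R$ is of class $C^1$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $w\in X$ put $Q(y,w)=\bA(y)\wedge D_yG(y,w)$. As a $2$-form in $y$, it lies in $L^{2-}$ and has integral zero. Hence there is a unique $K(\cdot,w)\in G(\cdot,w)+\cS\otimes E$ with
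$$
PK(\cdot,w)=\delta_w-\sigma,\qquad\int K(\cdot,w)\sigma=0 .
$$
Indeed, these conditions say that $K-G$ is the normalized solution of $P(K-G)=Q$.

For $w_1\ne w_2$ and $f_i\in(\cS+\C\, G(\cdot,w_i))\otimes E$ we have $\int f_1^*\,Pf_2=\int(Pf_1)^*f_2$. For the term $dD$ this is Green's identity, and for the first order term it is Lemma \ref{stokes}. It follows that $K(z,w)^*=K(w,z)$, and that
\begin{equation}\label{rep}
f(z)-\int f\sigma=\int_y K(z,y)\,Pf(y)\qquad\text{for } f\in\cS\otimes E .
\end{equation}
Define
$$
\cG(z,w)=K(z,w)-K(z,z_0)-K(z_0,w).
$$
Property (a) is immediate. Property (b) follows by applying \eqref{rep} to a solution of $Pf=\eta-(\int\eta)\sigma$.

For (c) we show that $K-G$ is bounded on $X\times X$. By \eqref{rep},
$$
(K-G)(z,w)=\int_yG(z,y)Q(y,w)+\int_y(K-G)(z,y)\,Q(y,w).
$$
Since $Q$ has positive weight, it is enough to prove that
\begin{equation}\label{bounds}
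\sup_w\|Q(\cdot,w)\|_{L^1}<\infty,\qquad \sup_{z,w}\Big|\int_yG(z,y)Q(y,w)\Big|<\infty .
\end{equation}
By H\"older's inequality, any part of $Q(\cdot,w)$ which is bounded in $L^{6/5}$ uniformly in $w$ satisfies \eqref{bounds}. By tameness and \eqref{D}, this leaves only the following case. In a coordinate centred at some $z_j$, with $|w|<\frac12$, we must treat the restriction to $|y|<1$ of
$$
\omega_w=d\log|y|^2\wedge d\log|y-w|^2 .
$$
This form vanishes for $w=0$. Otherwise it is the pull-back of $\omega_1$ under $y\mapsto y/w$, and $\omega_1$ has density $4\operatorname{Im}(y)\,|y|^{-2}|y-1|^{-2}$. The density lies in $L^1\cap L^{6/5}$, is $O(|y|^{-3})$ at infinity, and has integral zero. Thus $\|\omega_w\|_{L^1(\C)}$ does not depend on $w$. The logarithmic potential of $\omega_1$ is continuous and tends to zero at infinity. Therefore
$$
\int_\C\log|z-y|^2\,\omega_w(y)=\int_\C\log|z/w-y|^2\,\omega_1(y)
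$$
is bounded in $z$ and $w$. On $|y|>1$ the form $\omega_w$ is $O(|y|^{-3})$ uniformly in $w$, so for bounded $z$ this region contributes a bounded amount. For $z$ away from the disc, $G(z,y)$ is itself bounded. This proves \eqref{bounds}, and hence (c).

Off the diagonal of $\Sigma\times\Sigma$, the locally bounded function $K$ satisfies an elliptic equation in each variable. The sum of these equations is elliptic on the product, so $K$ and $\cG$ are smooth there.

For (d), write $P=\frac i{2\pi}(\partial_z\partial_{\bar z}+b\,\partial_z+c\,\partial_{\bar z})\,dz\wedge d\bar z$ in the chart, and put
$$
\ell=\log|z-w|^2,\qquad U=1-c(w)(z-w)-b(w)(\bar z-\bar w).
$$
Let $\chi(z)$ be a cut-off function equal to $1$ on a smaller disc, in which $w$ varies. Then $P(\chi U\ell)=\delta_w+\mathcal E_w$, where $\mathcal E_w$ is a combination, with smooth coefficients, of the functions $1$, $\ell$ and $\big((\bar z-\bar w)/(z-w)\big)^{\pm1}$. The map $w\mapsto\mathcal E_w$ is $C^1$ with values in $L^{2-}$ and continuous with values in $L^4$. Now $K(\cdot,w)-\chi U\ell\in\cS\otimes E$ solves $Pf=-\sigma-\mathcal E_w$, and its mean is smooth in $w$. So it is $C^1$ in $w$ with values in $C^0$. By the interior $L^4$ estimate, it is also continuous in $w$ with values in $C^1_{\rm loc}$. Hence it is jointly $C^1$.
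\end{proof}

\subsection{The double bracket of the connection}
Extend $\nabla$ to $E$-valued forms on $\Sigma\times\Sigma$ by
$$
\nabla\beta=d\beta-\bA(z)\wedge\beta+(-1)^{\deg\beta}\beta\wedge\bA(w).
$$
We write $\nabla=\nabla_z+\nabla_w$ and $D=D_z+D_w$ for the contributions of the two factors, and we put $r=D\cG$. The form $r$ replaces the form $\frac1{2\pi i}d\log(z-w)$ of \cite[Lemma 2.2]{AN}.

\begin{Lem}\label{key}
Off the diagonal, $\{A(z),A(w)\}=\nabla r$.
\end{Lem}

\begin{proof}
By Lemma \ref{green}(a), the components of $\nabla r$ of degree $2$ in $z$ or in $w$ vanish. Thus $\nabla r=\nabla_zD_w\cG-D_z\nabla_w\cG$.

Let $\psi$ be a smooth $1$-form with compact support in $\Sigma$, and put
$$
f_1=-\int\cG(\cdot,w)\,D\psi(w),\qquad f_2=\int\cG(\cdot,w)\,\nabla\psi(w),\qquad\theta=\psi-\nabla f_1-Df_2 .
$$
For $z$ outside the support of $\psi$, integration by parts gives
\begin{equation}\label{theta}
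\theta(z)=-\int_w\nabla r(z,w)\wedge\psi(w).
\end{equation}
We compute $\theta$ in a second way. By Lemma \ref{green}(b), $f_1\in\cS\otimes E$, $f_1(z_0)=0$, and $\theta$ is tame. Since $D\nabla f_1=-Pf_1=D\psi$, we have $D\theta=0$. By \eqref{MC}, $\nabla^2f_1=-\sum_j\ad_{a_j}f_1(z_j)\delta_{z_j}$. Hence
$$
\nabla\theta\equiv\sum_{j=1}^n\ad_{a_j}f_1(z_j)\,\delta_{z_j}\pmod{E\,\delta_{z_0}}.
$$

The forms $\beta_k=\partial_kA=h_k+D\partial_k\phi$ are also tame and $D$-closed. Applying $\partial_k$ to \eqref{MC} gives $\nabla\beta_k=\sum_j(\partial_ka_j)\delta_{z_j}$. For $e_k=a_j$ put $c_k=\ad_{a_j}f_1(z_j)$. For $e_k\in H$ choose $c_k\in E$ so that $\theta-\sum h_kc_k$ is orthogonal to the harmonic forms. We claim that
$$
\theta=\sum_k\beta_kc_k .
$$
Consider the component of lowest weight of the difference. It is $D$-closed. Its differential is a multiple of $\delta_{z_0}$, hence zero by integration over $X$. So it is killed by $\partial$ and $\bar\partial$, and is harmonic. It is also orthogonal to the harmonic forms, so it vanishes. This proves the claim.

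Now pair $\beta_l^*$ with $\psi=\theta+\nabla f_1+Df_2$. Using Lemma \ref{stokes} and the identity $\int\beta_l^*\wedge\nabla f_1=\int(\nabla\beta_l)^*f_1$, we find
$$
\int\beta_l^*\wedge\psi=
\begin{cases}
\sum_{e_k\in H}(e_l\cdot e_k)\,c_k&\text{if }e_l\in H,\\
f_1(z_j)&\text{if }e_l=a_j.
\end{cases}
$$
The intersection matrix of a symplectic basis has square $-1$. Hence $c_k=-\sum_l\Pi_{kl}\int\beta_l^*\wedge\psi$ for all $k$, that is,
$$
\theta(z)=-\int_w\{A(z),A(w)\}\wedge\psi(w).
$$
Since $\psi$ is arbitrary, comparison with \eqref{theta} proves the lemma.
\end{proof}

\subsection{Restriction to the diagonal}
For $\bv\in T_z^\times\Sigma$ put $\cR(\bv)=\log|\bv|^2+R(z,z)$. This is the limit of $\cG(\gamma(\eta),\gamma(0))-\log\eta^2$ as $\eta\to0$, for any curve with $\dot\gamma(0)=\bv$. So $\cR$ does not depend on the chart, and $\cR^*=\cR$.

In a chart, $r=\ell\,DU+U\,D\ell+DR$, and the restriction of $DU$ to the diagonal vanishes. This has two consequences as $\eta\to 0$.
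\begin{enumerate}
\item[(i)] The pull-back of $r$ by $z\mapsto(z+\eta,z)$ tends locally uniformly to $D(R(z,z))$.
\item[(ii)] For an immersed curve $\gamma$, the pull-back of $r$ by $t\mapsto(\gamma(t\pm\eta),\gamma(t))$ tends uniformly to the pull-back of $D\cR$ by $\dot\gamma$.
\end{enumerate}
Write $\rho=\rho_m$ and $\xi^0=\xi_m$ for $m=(2g-2,0,\dots,0)$. The next lemma shows that the terms which are absent for the Knizhnik--Zamolodchikov connection cancel each other.

\begin{Lem}\label{diag}
On $T^\times\Sigma$ we have $\ \mu(A)-\tr_2D\cR=-(1\otimes|1|)\,D\rho$.
\end{Lem}

\begin{proof}
Let $\Xi$ be the restriction of $\{A(z),A(w)\}$ to the diagonal. Applying $\mu$ to $dA=A\wedge A$ gives
$$
d\mu(A)=A\wedge\mu(A)+\mu(A)\wedge A+\tr_2\Xi .
$$
Lemma \ref{key} and (i) give $dD\cR=\bA\wedge D\cR+D\cR\wedge\bA+\Xi$ as currents. Here we use that the extra term $D\log|\bv|^2$ in $D\cR$ is scalar and closed. Applying $\tr_2$ yields
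$$
d\tr_2D\cR=A\wedge\tr_2D\cR+\tr_2D\cR\wedge A+\tr_2\Xi .
$$
Consider $f=\mu(\phi)-\tr_2\cR+(1\otimes|1|)\rho$. The terms $\log|\bv|^2$ cancel, so $f$ is a function on $\Sigma$. Since $\mu(A)=D\mu(\phi)$ and $D\rho$ is scalar and closed, the two equations above give
\begin{equation}\label{liouville}
dDf=A\wedge Df+Df\wedge A .
\end{equation}
By \eqref{a0}, Lemma \ref{green}(c) and the definition of $\rho$, the following hold up to bounded functions:
$$
\mu(\phi)\sim-2g\,G_0\,(1\otimes|1|),\qquad \cR\sim\log|\bv|_X^2-2G_0,\qquad\rho\sim\log|\bv|^2_X+(2g-2)G_0 .
$$
Therefore $f$ is bounded. If all components of $f$ below a given weight are constant, then by \eqref{liouville} the component of that weight is harmonic on $\Sigma$. Being bounded, it extends harmonically to $X$ and is constant. Hence $Df=0$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The variation of the holonomy is
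\begin{equation}\label{var}
\partial_kW_\gamma=\int_0^1\big(W(1,s)\otimes W(s,0)\big)\,\partial_kA(s).
\end{equation}
Below, forms on $\Sigma\times\Sigma$ are pulled back to the $(s,t)$-plane, which is oriented by $ds\wedge dt$.

\begin{proof}[Proof for the bracket]
Let $\gamma,\gamma'$ be loops in general position, and put $\Lambda_{s,t}(u\otimes v)=|W_\gamma(s)\,u\,W_{\gamma'}(t)\,v|$. By \eqref{dW}, $d\Lambda(r)=\Lambda(\nabla r)$. Hence \eqref{var} and Lemma \ref{key} give
$$
[|W_\gamma|,|W_{\gamma'}|]=\int_{S^1\times S^1}\Lambda\{A(s),A(t)\}=\lim\int d\Lambda(r),
$$
where the last integral is over the complement of shrinking discs around the points with $\gamma(s)=\gamma'(t)$. Near such a point, $r$ differs from $D\log|\gamma(s)-\gamma'(t)|^2$ by a term of logarithmic size. Along the positively oriented boundary of the disc, $\gamma(s)-\gamma'(t)$ has winding number $-\sgn(\dot\gamma(s),\dot\gamma'(t))$. By Stokes' theorem the point contributes $\sgn(\dot\gamma(s),\dot\gamma'(t))\,|W_\gamma(s)W_{\gamma'}(t)|$. The sum of these contributions is $|W|[\gamma,\gamma']$.
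\end{proof}

\begin{proof}[Proof for the cobracket and the framing $\xi^0$]
For any path $\gamma$, differentiate $\mu(W(s,0))$ in $s$ using \eqref{mu} and \eqref{var}, and solve the resulting linear equation. The result is
\begin{equation}\label{muW}
\mu(W_\gamma)=\int_0^1W(1,s)\,\mu(A(s))\,W(s,0)+\int_{1>s>t>0}\Lambda\{A(s),A(t)\},
\end{equation}
where now $\Lambda_{s,t}(u\otimes v)=W(1,s)\,u\,W(t,0)\otimes|v\,W(s,t)|$. Again $d\Lambda(r)=\Lambda(\nabla r)$.

Let $\gamma$ be closed and in general position. The functional
$$
\bar\Lambda_{s,t}(u\otimes v)=|u\,W(t+1,s)|\otimes|v\,W(s,t)|
$$
is defined on the cylinder $Z=\{t<s<t+1\}/\mathbb Z$, and it equals $\tr_1\Lambda$ on the triangle $1>s>t>0$. The cylinder is the union of this triangle and its mirror image under $s\leftrightarrow t$. Since $\{c,b\}=-\{b,c\}^*$, the integral over the mirror image is minus the flip of the integral over the triangle. Thus
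$$
\delta_\gr|W_\gamma|=\Alt\int_{S^1}\tr_1\big(W_\gamma(t)\,\mu(A(t))\big)+\int_Z\bar\Lambda\{A(s),A(t)\}.
$$
Apply Lemma \ref{key} and Stokes' theorem to the region $t+\eta\le s\le t+1-\eta$, with small discs around the double points removed. As for the bracket, a double point $(s,t)$ contributes $\sgn(\dot\gamma(s),\dot\gamma(t))\,\bar\Lambda_{s,t}(1)$. By (ii), the circle $s=t+\eta$ contributes in the limit
$$
-\int_{\dot\gamma}\tr_1\big(W_\gamma(t)\tr_2D\cR\big).
$$
Since $\cR^*=\cR$, the other circle contributes minus the flip of this expression. By Lemma \ref{diag}, all terms other than those of the double points add up to
$$
\Alt\int_{\dot\gamma}\tr_1\Big(W_\gamma(t)\big(\mu(A)-\tr_2D\cR\big)\Big)=\rot_{\xi^0}(\gamma)\;|1|\wedge|W_\gamma| .
$$
Therefore $\delta_\gr|W_\gamma|=(|W|\otimes|W|)\,\delta^{\xi^0}\gamma$.
\end{proof}

\begin{proof}[Proof for an arbitrary framing]
Up to a constant, $\rho_m-\rho=\sum_{j\ge1}m_j(G_j-G_0)$. So $\xi-\xi^0$ is represented by the closed form
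$$
\vartheta=\sum_{e_k\in H}\kappa(e_k)h_k+\sum_{j=1}^nm_j\,D(G_j-G_0),
$$
and $\delta^\xi\gamma=\delta^{\xi^0}\gamma+(\int_\gamma\vartheta)\,|1|\wedge|\gamma|$. The derivation $\iota=\iota_m+\iota_\kappa$ sends generators to scalars, so it kills $[\mathbb L,\mathbb L]$. By \eqref{linear}, $\iota A=\vartheta$, and hence $\iota W_\gamma=(\int_\gamma\vartheta)W_\gamma$. This proves the formula in the theorem.

The operator $\delta^m_\gr$ has weight $-2$ and $|1|\wedge\iota_\kappa$ has weight $-1$. So $\delta_\gr^m$ is the associated graded of $\delta^\xi$. For $x\in H$ the remaining term sends $|x^2|$ to $2\kappa(x)\,|1|\wedge|x|$, so it vanishes only if $\kappa=0$. It always vanishes modulo $|1|$.
\end{proof}

\begin{Rem}
The use of Stokes' theorem on the torus follows \cite{AN}, and for the bracket it goes back to Hitchin \cite{Hitchin}. The bracket statement for the harmonic Magnus expansion was already known from the theorem of Kawazumi and Kuno on symplectic expansions \cite{KK}. Descriptions of the string cobracket by propagators, with one-loop corrections, are developed in \cite{NW,CV}. Lemma \ref{diag} can be read as saying that here this correction reduces to a framing. Its proof uses that $\ker D$ is a subalgebra, which is the mechanism behind the formality theorem of \cite{DGMS}.
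\end{Rem}

\section{Dependence on the framing and on the complex structure}

We next extend Theorem \ref{main} to framings which are not conical and to closed surfaces, and we describe the effect of deforming $X$.

\subsection{Arbitrary framings}
Let $\xi$ have orders $m$ and defect $\kappa$. Define $c\in H$ by $\kappa(e)=e\cdot c$ for all $e\in H$.

\begin{Thm}\label{twist}
{\rm(1)} Suppose that $m_j\ne0$ for some $j\in\{0,\dots,n\}$. Let $V$ be the derivation of $T$ with
$$
V(e)=\frac{\kappa(e)}{m_j}\,a_j\quad(e\in H),\qquad V(a_i)=\frac{\delta_{ij}}{m_j}\,[c,a_j]\quad(1\le i\le n).
$$
Then the holonomy $e^V\circ W$ of the flat connection $d-e^V(A)$ induces a formality map for $\xi$.

{\rm(2)} Suppose that all $m_j$ vanish, so that $g=1$. If $\kappa=0$, then $|W|$ is a formality map for $\xi$. If $\kappa\neq0$, there is no formality map for $\xi$.
\end{Thm}

\begin{proof}
(1) Put $\varphi=|ca_j|/m_j$. The derivation $b\mapsto\{b,ca_j\}(1)/m_j$ equals $V$ if $j\geq1$. By \eqref{a0}, it differs from $V$ by an inner derivation if $j=0$. In both cases $V$ acts on $|T|$ as $[\,\cdot\,,\varphi]$, so $e^V$ preserves the bracket.

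We have $\delta_\gr|ca_j|=0$ for $j\ge1$, and \eqref{a0} gives $\delta_\gr|ca_0|=(2g-2)\,|1|\wedge|c|$. Hence $\delta^m_\gr\varphi=|1|\wedge|c|$ for every $j$. Also $[\,\cdot\,,|c|]=\iota_\kappa$. By Theorem \ref{main}, $\delta_\gr^m$ is the image of $\delta^{\xi_m}$, so it is a $1$-cocycle for the bracket. With $\hat V=V\otimes1+1\otimes V$, the cocycle identity reads
$$
\delta^m_\gr V-\hat V\delta^m_\gr=|1|\wedge\iota_\kappa .
$$
Since $[\varphi,|c|]=\iota_\kappa\varphi=0$, the operators $V$ and $\iota_\kappa$ commute on $|T|$. Exponentiating gives
$$
\delta^m_\gr\, e^V=(e^V\otimes e^V)\big(\delta_\gr^m+|1|\wedge\iota_\kappa\big).
$$
As $V$ raises the weight by one, the assertion follows from Theorem \ref{main}.

(2) The case $\kappa=0$ is Theorem \ref{main}. Let $\kappa(x)\ne0$ for some $x\in H$. A formality map would give a filtered automorphism $\Phi$ of $|T|$ with $\gr\,\Phi=\mathrm{id}$ and
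$$
\delta_\gr\Phi=(\Phi\otimes\Phi)(\delta_\gr+|1|\wedge\iota_\kappa).
$$
Evaluate on $|x^2|$ and take the components of weight one. On the right we get $2\kappa(x)\,|1|\wedge|x|\ne0$. On the left we get the cobracket of an element of weight three, and this is zero. Indeed, $\delta_\gr|ea_j|=0$ for $e\in H$ and $j\geq 1$, while for $b_i\in H$
$$
\delta_\gr|b_1b_2b_3|=\big|(b_1\cdot b_2)b_3+(b_2\cdot b_3)b_1+(b_3\cdot b_1)b_2\big|\wedge|1| .
$$
The last expression is alternating in the $b_i$, so it vanishes when $\dim H=2$.
\end{proof}

\begin{Rem}
For ordinary framings, the existence of formality maps and the exceptions in genus one are due to Alekseev, Kawazumi, Kuno and Naef \cite{AKKN}. For framings with coefficients in a field, see Taniguchi \cite{T1}. Theorem \ref{twist} shows that in every case where a formality map exists, one is given by the holonomy of $A$ and at most one explicit twist.
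\end{Rem}

\begin{Rem}
An ordinary framing is conical exactly when it is the framing of a meromorphic $1$-form with divisor $\sum m_jz_j$. Indeed, if $\xi_m$ is integral then $\exp\int\partial\rho_m$ is single valued and is such a form. Conversely, such a form $\omega$ gives $\rho_m=\log|\omega(\bv)|^2$. These are the algebraic framings of Hain \cite{Hain}. With one puncture they exist only if $(2g-2)z_0$ is a canonical divisor, whereas Theorem \ref{main} places no condition on $(X,z_0)$.
\end{Rem}

\subsection{Closed surfaces}
Let $g\geq1$ and $n=0$, and let $\bar T$ be the quotient of $T$ by the closed ideal $(a_0)$.

\begin{Prop}
The image of $d-A$ with values in $\bar T$ is a smooth flat connection on $X$ which does not depend on $z_0$. Its holonomy is a formality map from the completed Goldman--Turaev Lie bialgebra $|\C\pi_1(X)|/\C|1|$ to $|\bar T|/\C|1|$.
\end{Prop}

\begin{proof}
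Modulo $(a_0)$, equation \eqref{MC} has no source term. By induction on the weight, its solution $\alpha+D\phi$ is smooth and unique, hence independent of $z_0$. For a loop $\gamma_0$ around $z_0$, the element $W_{\gamma_0}-1$ therefore lies in $(a_0)$, and its leading term is $a_0$. So it equals $(1+e)(a_0)$ for some $e\in E$ of positive weight, and it generates $(a_0)$. Thus $W$ descends to an isomorphism of the completion of $\C\pi_1(X)$ onto $\bar T$. Modulo $|1|$, the inclusion $\Sigma\subset X$ induces a surjective morphism of Goldman--Turaev Lie bialgebras. So Theorem \ref{main} passes to the quotients.
\end{proof}

For the formality problem on closed surfaces, see also \cite{T0}. The map above is determined by $\lambda$ and the complex structure of $X$.

\subsection{Variation of the complex structure}
Let $n=0$ and $\lambda=\frac12$. Kawazumi \cite{K1} writes the derivative of the harmonic Magnus expansion along a path $X_t$ in Teichm\"uller space as $\dot W=\sum_{p\geq1}\eta_p\circ W$. Here $\eta_p$ is a derivation of $T$ of weight $p$, which he computes in terms of quadratic differentials. Let $\xi$ be the conical framing of $X_0$, and let $\kappa_t$ be its defect on $X_t$. Differentiating Theorem \ref{main} at $t=0$ and separating weights gives the following.

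\begin{Cor}
For $p\geq2$, the derivation $\eta_p$ preserves the necklace bracket and cobracket. The derivation $\eta_1$ preserves the bracket, and
$$
(\eta_1\otimes1+1\otimes\eta_1)\,\delta_\gr-\delta_\gr\,\eta_1=|1|\wedge\iota_{\dot\kappa}.
$$
\end{Cor}

\section{Based loops and the Kashiwara--Vergne problem}

The harmonic Magnus expansion is defined on loops with a tangential base point. We now refine Theorem \ref{main} to such loops. Here $g$, $n$ and $\lambda$ are again arbitrary.

Fix a coordinate $z$ centred at $z_0$. Let $\gamma$ be an immersed curve in $\Sigma$, in general position, which leaves $z_0$ along the positive real axis and returns along the negative one. Let $\gamma^\eps$ be its part from $z=\eps$ to $z=-\eps$. Near $z_0$ we have $A=a_0D\log|z|^2+B$, with $B\in W^{1,p}$ for all $p<2$. By the trace theorem, $B$ is square integrable on the real axis. So for $x,x'$ on one half-axis with $|x|,|x'|\geq\eps$, the holonomy from $x$ to $x'$ is
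\begin{equation}\label{local}
|x'/x|^{\tau a_0/2\pi i}+O\big(|x-x'|^{1/2}|\log\eps|^N\big),
\end{equation}
where $N$ depends on the weight. It follows that $W_{\gamma^\eps}$ is a polynomial in $\log\eps$ up to $O(\eps^c)$, for some $c>0$. We define $W_\gamma$ as the constant term of this polynomial. For $\lambda=\frac12$ it is simply the limit.

The Turaev coaction of $\gamma$ is
$$
\mu_{\rm top}(\gamma)=\sum_{s>t,\ \gamma(s)=\gamma(t)}\sgn(\dot\gamma(s),\dot\gamma(t))\;\gamma'_{s,t}\otimes|\gamma_{s\leftarrow t}|-\rot(\gamma)\;\gamma\otimes|1| .
$$
Here $\gamma'_{s,t}$ is $\gamma$ with the loop $\gamma_{s\leftarrow t}$ removed, and $2\pi\rot(\gamma)$ is the total geodesic curvature of $\gamma$ in the flat metric $e^\rho$. For a formal variable $\sfa$, put $\ha=\sfa/2\pi i$ and
\begin{align*}
I(\sfa)&=\frac14\coth\frac{\sfa}2-\frac1{2\sfa}+\frac{\tau}{2\pi i}\sum_{l\geq1}\zeta(2l+1)\,\ha^{2l}\sum_{j=0}^{2l}\binom{2j}{j}\lambda^j(1-\lambda)^j,\\
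J(\sfa)&=\frac1{\sfa}-\frac1{2\sinh(\sfa/2)} .
\end{align*}

\begin{Thm}\label{based}
With $\sfa=\ad_{a_0}$,
\begin{align*}
\mu(W_\gamma)={}&(W\otimes|W|)\,\mu_{\rm top}(\gamma)+W_\gamma\,\tr_2I(\sfa)-\big(\tr_2I(-\sfa)\big)W_\gamma\\
&+\tr_2\big((1\otimes W_\gamma)J(\sfa)\big).
\end{align*}
\end{Thm}

\begin{proof}
We first solve a model problem on $\C$. Write $z=e^{x+i\theta}$, and put
$$
F=2\max(0,-x)-\sum_{k\ne0}\frac{e^{-q_k|x|+ik\theta}}{q_k},\qquad q_k=|k|\Big(1-\frac{(1-\tau^2)\ha}{k}\Big)^{1/2}.
$$
We regard $F$ as a power series in $\sfa$. Its constant term is $\log|1-1/z|^2$. By \eqref{D}, the operator $P^0=dD-\sfa\,D\log|z|^2\wedge D$ acts on the $k$-th Fourier mode as $\frac1{4\pi}(\partial_x^2-q_k^2)\,dx\wedge d\theta$. Hence $P^0F=\delta_1-\delta_0$.

The function $F-\log|1-1/z|^2$ is locally in $W^{2,p}$ for $p<2$. At $z=0$ this is seen from the series, and at $z=1$ it follows from elliptic regularity. At infinity, $F=O(|z|^{-1/2})$ and $DF=O(|z|^{-3/2})$. In particular $DF\in L^p(\C)$ for $\frac43<p<2$.

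On the real axis with $x>0$, the operator $D$ multiplies the $k$-th mode by $\frac1{4\pi i}(k-\tau q_k)\,dx$. The coefficient of $\sfa^l$ in the $k$-th term of $DF$ is then $O\big(|k|^{-l}(1+|k|x)^le^{-|k|x}\big)\,dx$. So $|DF|\le C|z|^{-1/2}|z-1|^{-1}$ there, and for $l\geq1$ we may integrate term by term. Using $(k-\tau q_k)(k-\ha)=(q_k-\tau k)(q_k+\tau\ha)$, we find
$$
I_\pm(\sfa):=\int_{\pm1}^{\pm\infty}|z|^{-\tau\ha}\,DF=-\frac1{4\pi i}\sum_{k\neq0}(\pm1)^k\,\frac{1-\tau k/q_k}{k-\ha},
$$
where the term constant in $\sfa$ is discarded on both sides. The terms $1/(k-\ha)$ give the odd part of this series, by the partial fraction expansions of $\cot$ and $1/\sin$. The remaining terms give the even part, by the binomial series for $|k|/q_k$. The result is
$$
I_+(\sfa)=I(\sfa),\qquad I_-(-\sfa)-I_-(\sfa)=J(\sfa).
$$

Next we compare $\cG$ with the model, taking $\sfa=\ad_{a_0}$. Let $\chi$ be a cut-off function at $z_0$ whose support meets $\gamma$ only along the real axis. The function
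$$
f_\eps=\cG(\cdot,\eps)-\chi F(\cdot/\eps)
$$
lies in $\cS\otimes E$. The form $Pf_\eps$ is the sum of $\ad_B\wedge D(\chi F(\cdot/\eps))$ and of terms supported on the support of $d\chi$, which are $O(\eps^{1/2})$. The $L^p$-norm of $D(F(\cdot/\eps))$ is $C\eps^{2/p-1}$ for $\frac43<p<2$, and $B\in L^q$ for all $q<\infty$. So for each $p<2$ the $L^p$-norm of $Pf_\eps$ is $O(\eps^c)$ for some $c>0$. By the continuity of $P^{-1}$, the form $Df_\eps$ is $O(\eps^c)$ in $W^{1,4/3}$ for some $c>0$. By the trace theorem, the same holds in $L^2(\gamma)$. The same argument applies with $-\eps$ in place of $\eps$.

Now apply Lemma \ref{key} and Stokes' theorem to \eqref{muW} for the path $\gamma^\eps$, on the triangle $s\geq t+\eta$, and let $\eta\to0$. We parametrize $\gamma^\eps$ with unit coordinate speed near both ends, and write $W_\eps=W_{\gamma^\eps}$. The double points give the sum in $\mu_{\rm top}$. By (ii) and Lemma \ref{diag}, the hypotenuse and the first integral in \eqref{muW} together give $-(\int_{\dot\gamma^\eps}D\rho)\,W_\eps\otimes|1|$. The values of $\rho$ at the two ends differ by $O(\eps)$, so $\int_{\dot\gamma^\eps}D\rho=\rot(\gamma)+O(\eps)$.

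It remains to integrate $\Lambda(r)$ over the sides $t=0$ and $s=1$. On the first we replace $\cG(z,\eps)$ by $F(z/\eps)$, and on the second we replace $\cG(-\eps,w)$ by $F(-w/\eps)^*$. In both we keep only the two half-axes, and we replace the holonomies along them by the leading term of \eqref{local}. Since $\Lambda=O(|\log\eps|^N)$, the estimates above show that the total error is $O(\eps^c)$. As $\sfa^*=-\sfa$, the outgoing and incoming half-axes contribute
\begin{align*}
t=0:&\qquad W_\eps\,\tr_2I_+(\sfa)-\tr_2\big((1\otimes W_\eps)I_-(\sfa)\big),\\
s=1:&\qquad \tr_2\big((1\otimes W_\eps)I_-(-\sfa)\big)-\big(\tr_2I_+(-\sfa)\big)W_\eps .
\end{align*}
The discarded constant terms include the logarithmic divergences in $\eta$ at the two corners. They occur with opposite signs on the two sides and cancel. This proves the formula for $\gamma^\eps$ up to $O(\eps^c)$. Taking constant terms in $\log\eps$ completes the proof.
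\end{proof}

\begin{Rem}
The correction terms do not depend on the complex structure. For $\lambda=\frac12$ the odd zeta values disappear, and $I$ is the derivative of the Duflo function $\frac12\log\frac{\sinh(\sfa/2)}{\sfa/2}$. For $g=0$ and $\lambda=0$, formulas of this type were proved by Alekseev, Naef and Ren \cite{ANR}.
\end{Rem}

\begin{Rem}
Let $n=0$. By \cite{AKKN}, a group-like expansion induces a formality map for an ordinary framing if and only if, up to conjugation, it comes from a solution of the genus $g$ Kashiwara--Vergne problem. So Theorems \ref{main} and \ref{twist} turn the harmonic Magnus expansion of any pointed Riemann surface into such a solution, for every framing that admits one.

Kawazumi \cite{K2} attaches a real framing to his expansion and asks for a geometric meaning of it. In this direction, the weight zero part of Theorem \ref{based} reads as follows. The contraction of the quadratic term of $W_\gamma$ with the intersection form equals the signed number of double points of $\gamma$, minus its rotation number in the flat conical metric.
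\end{Rem}

\end{document}
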